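# The explicit Springer correspondence for symmetric matrices, and its characteristic cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Vilonen and Xue computed the Fourier transforms of the IC sheaves on square-zero orbits for the symmetric pair $(SL(N),SO(N))$ with $N$ odd. We compute the Fourier transform for every nilpotent orbit, every equivariant local system and every $N$, for both $O(N)$ and $SO(N)$. We also determine the characteristic cycles of all these IC sheaves in terms of simple modules of Hecke algebras at $q=-1$.

## 1. Introduction

Let $K=O(N)$ act by conjugation on the space $\mathfrak p=\mathfrak p_N$ of complex symmetric $N\times N$ matrices. Let $\mathcal N\subset\mathfrak p$ be the nilpotent cone, and let $\mathfrak F$ be the Fourier–Sato transform for the trace form, normalized to preserve perversity. The Springer correspondence problem is to compute $\mathfrak F\,\mathrm{IC}(\mathcal O,\mathcal E)$ for every orbit $\mathcal O\subset\mathcal N$ and every irreducible equivariant local system $\mathcal E$. The version for $(SL(N),SO(N))$ is obtained by discarding the scalar matrices and replacing $K$ by $SO(N)$.

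### 1.1. Previous results

* The main theorems of Chen–Vilonen–Xue [CVX, Theorems 2.2 and 2.3], completed in [CVX1], solve the problem for $N$ odd and orbits with $x^2=0$. Square-zero orbits for even $N$ are studied in [CVX2]. For orbits with $x^3=0$, [CVX1] gives conjectures and verifies them in examples.
* In [CVX3] the same authors determine the *set* of all Fourier transforms for every $N$, with criteria for full support. They use the nearby cycle sheaves of Grinberg [Gr1, Gr2] and Grinberg–Vilonen–Xue [GVX]. Their bijection comes from counting and does not identify the transform of a given sheaf. That question is listed as open in the introduction of [CVX], which refers to a partial conjecture [CVX3, Conjecture 7.1].
* Later work [VX1, VX2, LTVX, LVX] extends the classification to other symmetric pairs and to graded Lie algebras. To my knowledge it does not give the matching.

We give the complete matching and the characteristic cycles.

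### 1.2. The two sides of the correspondence

Write $\lambda'$ for the transpose of a partition, $\cup$ for the union of multisets of parts, and $\le$ for the dominance order. A partition is *strict* if its parts are distinct.

**Orbits.** Similar symmetric matrices are $K$-conjugate, so the nilpotent orbits $\mathcal O_\lambda$ are indexed by Jordan type. For $x\in\mathcal O_\lambda$, the space $\mathbb C^N$ is an orthogonal sum of Jordan blocks $V_i$ of size $\lambda_i$. Let $g_i$ act by $-1$ on $V_i$ and by $1$ on the other blocks. The component group of $Z_K(x)$ is the elementary abelian $2$-group generated by the $g_i$, with the relations $g_i=g_k$ for $\lambda_i=\lambda_k$.

For each part $j$ of $\lambda'$ define a character $\varepsilon_j$ by
$$\varepsilon_j(g_i)=-1\iff i\le j .$$
If $j=\lambda'_c$, then $\varepsilon_j$ is the determinant on $\ker x^c/\ker x^{c-1}$. The $\varepsilon_j$ form a basis of the character group. We identify them with local systems on $\mathcal O_\lambda$.

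**Braid groups.** Let $\mathfrak a\subset\mathfrak p$ be the diagonal matrices, and let "rs" mean regular semisimple. The group $\widetilde B_N=\pi_1^K(\mathfrak p^{rs})$ is the equivariant fundamental group of $\mathfrak a^{rs}$ for the group $\widetilde W$ of signed permutation matrices. Take a real base point with $a_1>\dots>a_N$.

Let $t_i$ be the $i$-th sign change and $s_i=(i\ i{+}1)$. Let $\dot s_i$ be the rotation by $\pi/2$ in the $(i,i+1)$-plane. Let $\sigma_i$ be the counterclockwise half twist from $a$ to $s_ia$, closed up by $\dot s_i$. Then $\widetilde B_N=\{\pm1\}^N\rtimes B_N$, where the $\sigma_i$ are the standard generators of the braid group $B_N$.

Let $H_n=\mathbb C[B_n]/((\sigma_i-1)^2)$, the Hecke algebra at $q=-1$. For $\alpha\vdash n$ let $H_\alpha$ be the parabolic subalgebra, and put $M^\alpha=H_n\otimes_{H_\alpha}\mathbb C$, where the $\sigma_i$ act on $\mathbb C$ by $1$. The simple $H_n$-modules are the Dipper–James modules $D^\alpha$ with $\alpha$ strict, and $D^\alpha$ is a composition factor of $M^\alpha$ [DJ].

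For $k+l=N$, let $B_{k,l}\subset B_N$ be the preimage of $\mathfrak S_k\times\mathfrak S_l$. It is generated by $\sigma_k^2$ and the $\sigma_i$ with $i\ne k$, and its quotient by the relation $\sigma_k^2=1$ is $B_k\times B_l$. For an $H_k\otimes H_l$-module $D$ put
$$V(D)=\operatorname{Ind}_{\{\pm1\}^N\rtimes B_{k,l}}^{\widetilde B_N}D,$$
where $t_i$ acts on $D$ by $1$ for $i\le k$ and by $-1$ for $i>k$. By Clifford theory, the modules $V_{\alpha,\beta}=V(D^\alpha\otimes D^\beta)$ are simple and pairwise non-isomorphic.

**Character sheaves.** Call $y\in\mathfrak p$ *regular* if it has a cyclic vector. Let $Y_m$ be the set of regular $y$ with characteristic polynomial $g^2h$, where $\deg g=m$ and $gh$ is squarefree. Such a $y$ preserves a unique isotropic subspace of dimension $m$, namely $U=\ker g(y)$. The operators it induces on $U$ and on $U^\perp/U$ give a homomorphism
$$\pi_1^K(Y_m)\to\mathfrak S_m\times\widetilde B_{N-2m}.$$
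This is onto. Indeed, the pairs $(g,h)$ form a Zariski open subset of the product of the two configuration spaces, and $Z_K(y)$ contains the sign change at each root.

For $\nu\vdash m$, let $S^\nu$ be the irreducible representation of $\mathfrak S_m$, with $S^{(m)}$ trivial. Following [CVX3], put
$$C(\alpha,\beta,\nu)=\mathrm{IC}(Y_m,\,S^\nu\boxtimes V_{\alpha,\beta}).$$
These are pairwise non-isomorphic simple $K$-equivariant perverse sheaves. They are indexed by
$$\mathcal T_N=\{(\alpha,\beta,\nu):\ \alpha,\beta\text{ strict},\ |\alpha|+|\beta|+2|\nu|=N\}.$$

### 1.3. New results

To $(\alpha,\beta,\nu)\in\mathcal T_N$ attach the partition and local system
$$\lambda=\alpha'+\beta'+2\nu',\qquad 
\mathcal E_{\alpha,\beta}=\bigotimes_{j\in\alpha}\varepsilon_j^{\,N-j}\otimes\bigotimes_{j\in\beta}\varepsilon_j^{\,N-j+1}\quad\text{on }\mathcal O_\lambda. \tag{1}$$
Thus $\lambda'=\alpha\cup\beta\cup\nu\cup\nu$. If $m_j$ denotes the multiplicity of the part $j$, the exponent of $\varepsilon_j$ is $(N-j)m_j(\lambda')+m_j(\beta)$ modulo $2$. So, given $\lambda$, choosing a local system amounts to choosing a set $\beta$ of parts of $\lambda'$. The remaining parts are then uniquely of the form $\alpha\cup\nu\cup\nu$ with $\alpha$ strict. Hence **(1) is a bijection from $\mathcal T_N$ to the set of all pairs $(\mathcal O,\mathcal E)$.**

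**Theorem A.** *For every $N$ and every $(\alpha,\beta,\nu)\in\mathcal T_N$,*
$$\mathfrak F\,\mathrm{IC}(\mathcal O_{\alpha'+\beta'+2\nu'},\,\mathcal E_{\alpha,\beta})\cong C(\alpha,\beta,\nu).$$

For $A\in\mathrm{Perv}_K(\mathcal N)$ write the characteristic cycle as $\mathrm{CC}(A)=\sum_\mu c_\mu(A)\,[\overline{T^*_{\mathcal O_\mu}\mathfrak p}]$. Encode it as the symmetric function
$$\operatorname{ch}A=\sum_\mu c_\mu(A)\,\mathsf m_\mu,$$
where the $\mathsf m_\mu$ are the monomial symmetric functions. For a finite-dimensional $H_n$-module $D$ put
$$\ell(D)=\sum_{\mu\vdash n}\dim(\mathbf y_\mu D)\,\mathsf m_\mu,\qquad \mathbf y_\mu=\sum_{w\in\mathfrak S_\mu}\operatorname{sgn}(w)\,\sigma_w .$$
Here $\sigma_w$ is the product of generators along a reduced word for $w$. Let $\mathsf s_\nu$ be the Schur function. Let $\phi^{[2]}$ be the result of squaring all the variables in $\phi$.

**Theorem B.** *For every $(\alpha,\beta,\nu)\in\mathcal T_N$,*
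$$\operatorname{ch}\mathrm{IC}(\mathcal O_{\alpha'+\beta'+2\nu'},\,\mathcal E_{\alpha,\beta})=\ell(D^\alpha)\,\ell(D^\beta)\,\mathsf s_{\nu'}^{[2]}.$$

Theorem C in §6 gives the correspondence for $SO(N)$, including the matching of the two halves of an orbit that splits. The case treated in [CVX] is $N$ odd and $\lambda'=(N-i,i)$; see §7.

**Method.** We apply Grinberg's Picard–Lefschetz method to degenerations of *non-regular* semisimple orbits. As noted in [VX2, §3], these give no new character sheaves. However, their supports are small and their monodromy is a permutation module. This gives a triangularity that forces the matching. The use of parabolic induction follows [CVX3]. Analogues of Theorem B for rational Cherednik algebras appear in [GS, McG].

## 2. A rank one lemma

The functor $\mathfrak F$ is a t-exact autoequivalence of monodromic equivariant complexes. It preserves characteristic cycles under $(x,y)\mapsto(y,-x)$ [Br, HK, KS].

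The conormal space to $K\cdot x$ at $x$ is $\{y\in\mathfrak p:[x,y]=0\}$. So for $A\in\mathrm{Perv}_K(\mathcal N)$,
$$\mathrm{SS}(\mathfrak FA)\subset\{(y,x):\ x\in\mathcal N,\ [x,y]=0\}. \tag{2}$$
In particular $\mathfrak FA$ is a shifted local system on $\mathfrak p^{rs}$. We call the corresponding $\widetilde B_N$-module its *generic monodromy*.

**Lemma 2.1.** *The element $(\sigma_i-1)(\sigma_it_it_{i+1}-1)$ acts nilpotently on the generic monodromy of $\mathfrak FA$.*

*Proof.* Let $b$ be a point on the $i$-th wall of the real chamber, with $b_i=b_{i+1}$ its only coincidence. Let $\Pi$ be the plane of matrices
$$b+\begin{pmatrix}p&q\\q&-p\end{pmatrix},$$
with the block placed in rows and columns $i,i+1$. Use the coordinates $u=p+\sqrt{-1}\,q$ and $v=p-\sqrt{-1}\,q$, and restrict to small $|uv|$. The regular semisimple locus is then $uv\neq0$.

A nilpotent element of $\mathfrak p$ commuting with a point of $\Pi$ is a nilpotent block of the same form. By (2), $\Pi$ is non-characteristic for $\mathfrak FA$. So $\mathfrak FA|_\Pi$ is perverse up to shift, and its singular support does not contain $T_b^*\Pi$.

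Let $\gamma_u,\gamma_v$ be the commuting loops around the two axes. Suppose both act nontrivially on some rank one constituent of the local system on $uv\ne0$. The IC extension of that constituent is a composition factor of $\mathfrak FA|_\Pi$. It is an exterior product of two nontrivial Kummer sheaves, so its singular support contains $T_b^*\Pi$, a contradiction. Hence $(\gamma_u-1)(\gamma_v-1)$ is nilpotent.

The half twist is the path $u=v=\epsilon e^{\sqrt{-1}\theta}$, $0\le\theta\le\pi$. Rotation by $\varphi$ multiplies $(u,v)$ by $(e^{2\sqrt{-1}\varphi},e^{-2\sqrt{-1}\varphi})$. Following the half twist by the rotations from $0$ to $\pm\pi/2$ therefore gives $\gamma_u$ and $\gamma_v$. Since $\dot s_i^2=t_it_{i+1}$, the images of these two loops in $\widetilde B_N$ are $\sigma_i$ and $\sigma_it_it_{i+1}$. ∎

## 3. Nearby cycles and permutation modules

**Proposition 3.1.** *Let $\alpha,\beta$ be partitions, not necessarily strict, with $|\alpha|+|\beta|=N$. Put $\lambda=\alpha'+\beta'$ and $d=\dim\mathcal O_\lambda$. There is $P=P_{\alpha,\beta}\in\mathrm{Perv}_K(\mathcal N)$ with the following properties.*

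1. *$P$ is supported on $\bigcup_{\mu\le\lambda}\mathcal O_\mu$, and $P|_{\mathcal O_\lambda}=\mathcal E_{\alpha,\beta}[d]$. Here parts are counted with multiplicity in (1).*
2. *The generic monodromy of $\mathfrak FP$ is $V(M^\alpha\otimes M^\beta)$.*

*Proof.* **Step 1: construction.** Let $n_1\ge\dots\ge n_r$ be the parts of $\lambda'=\alpha\cup\beta$. Put $e_c=0$ if $n_c$ comes from $\alpha$, and $e_c=1$ if it comes from $\beta$. Choose distinct real numbers $z_1,\dots,z_r$ such that, when they are listed in decreasing order, the corresponding parts are $\alpha_1,\alpha_2,\dots,\beta_1,\beta_2,\dots$. Put
$$p_c=(x-\tau z_1)\cdots(x-\tau z_c),$$
$$Z^\circ=\{(x,\tau)\in\mathfrak p\times\mathbb C:\ \dim\ker p_c=n_1+\dots+n_c\ \text{ for }1\le c\le r\}.$$
The fibre of $Z^\circ$ over $\tau=0$ is $\mathcal O_\lambda$. The fibre $X_\tau$ over $\tau\ne0$ is the closed semisimple orbit on which $\tau z_c$ is an eigenvalue of multiplicity $n_c$. By semicontinuity of rank, $Z^\circ$ is open in its closure $Z$, and $Z\setminus Z^\circ$ lies in $\bigcup_{\mu<\lambda}\mathcal O_\mu\times\{0\}$.

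The map $\tau:Z^\circ\to\mathbb C$ is smooth. To see this, define $Z^\circ_{\mathfrak{gl}}\subset\mathfrak{gl}_N\times\mathbb C$ by the same conditions. Taking $F_c=\ker p_c$ identifies it with an open subset of
$$\{(x,\tau,F_\bullet):\ \dim F_c=n_1+\dots+n_c,\ \ (x-\tau z_c)F_c\subset F_{c-1}\}.$$
This is an affine bundle over the product of a partial flag variety with $\mathbb C$. So $Z^\circ_{\mathfrak{gl}}$ is smooth over $\mathbb C$. The same then holds for $Z^\circ$, which is its fixed locus under transposition.

The vector bundle $\mathbb C^N/\ker p_c$ on $Z^\circ$ carries the nondegenerate symmetric form $\langle p_c\,\cdot,\cdot\rangle$. Its two unit volume elements define a self-dual equivariant rank one local system $\delta_c$, for $0\le c\le r$. A stabilizer acts on $\delta_{c-1}\otimes\delta_c$ by its determinant on $\ker p_c/\ker p_{c-1}$. Put
$$\mathcal L=\bigotimes_{c=1}^r(\delta_{c-1}\otimes\delta_c)^{N-n_c+e_c},\qquad P=\psi_\tau(\mathcal L|_{\tau\ne0})[d],$$
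with nearby cycles taken in $Z$. Then $P$ is perverse, equivariant and Verdier self-dual. Since $Z^\circ$ is smooth over $\mathbb C$, we have $P|_{\mathcal O_\lambda}=\mathcal L|_{\mathcal O_\lambda}[d]$. This proves part 1.

**Step 2: passing to a smooth fibre.** Put $l_a(x)=\operatorname{tr}(ax)$. For $\xi\in\mathfrak k=\operatorname{Lie}K$ we have
$$l_a([\xi,x])=\operatorname{tr}(\xi[x,a]).$$
So for $a\in\mathfrak a^{rs}$, the critical points of $l_a$ on a $K$-orbit are the diagonal matrices in that orbit.

Let $\Omega=\{a\in\mathfrak a:|a_i|<R,\ |a_i-a_j|>1/R\text{ for }i\neq j\}$. Take $R$ large enough that $\Omega$ contains the finitely many paths used in Step 3. Use the standard Hermitian norm on $\mathfrak p$.

There is $\eta>0$ with the following property:

> $(*)$ Suppose $a\in\Omega$, $\|x\|=1$, $|l_a(x)|\le\eta$, and all eigenvalues of $x$ have modulus at most $\eta$. Then $(l_a,\|\cdot\|):K\cdot x\to\mathbb C\times\mathbb R$ is a submersion at $x$.

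By compactness it suffices to check this for $a\in\overline\Omega$ and $x$ nilpotent with $l_a(x)=0$. Such an $x$ is not diagonal, so $dl_a$ maps the tangent space of the orbit onto $\mathbb C$. Also, $x$ is tangent to its own orbit. In that direction $dl_a$ vanishes and $d\|\cdot\|$ does not. This proves $(*)$.

Let $Q\subset\{|w|\le\eta\}$ be a closed square centred at $0$, with sides parallel to the axes and top edge $Q^+$. For $\tau$ in a small disc $\Delta$ put
$$X_{a,\tau}=\{x:\ (x,\tau)\in Z,\ \|x\|\le1,\ l_a(x)\in Q\},\qquad X^+_{a,\tau}=X_{a,\tau}\cap l_a^{-1}(Q^+).$$
These sets form a proper $\widetilde W$-equivariant family of pairs over $\Omega\times\Delta$.

For $\Delta$ small, every diagonal $x$ with $(x,\tau)\in Z$ has $\|x\|<1$ and $l_a(x)\in\operatorname{int}Q$. Together with $(*)$, this shows that at every boundary point of the family the functions defining the boundary have independent differentials along the $K$-orbit.

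Flowing by suitable elements of $\mathfrak k$ therefore writes $\Omega\times Z$, near such a point, as a product whose first factor has these functions as coordinates. The maps $a$ and $\tau$ and the sheaf $\mathcal L$ are pulled back from the second factor. It follows that the family is a locally trivial fibration over $\Omega\times(\Delta\setminus0)$, and that $\psi_\tau$ commutes with restriction to both members of the pair.

Nearby cycles also commute with proper direct image. So for a fixed small $\tau>0$,
$$H^d(X_{a,\tau},X^+_{a,\tau};\mathcal L)\cong H^0(X_{a,0},X^+_{a,0};P)$$
as $\widetilde W$-equivariant local systems on $\Omega$.

The right side is the Morse group of the conic sheaf $P$ at the origin, for the covector $a$. This covector is generic, because no nonzero nilpotent element commutes with a regular semisimple one. At generic covectors, these Morse groups form the local system underlying $\mathfrak FP$ (see [KS, §§3.7, 5.5] and compare [Gr2, Lemma 3.1]). This local system is self-dual because $P$ is. Hence the generic monodromy is
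$$M=H_d(X_{a,\tau},X^+_{a,\tau};\mathcal L).$$

**Step 3: thimbles.** Let $\Lambda$ be the set of diagonal matrices in $X_\tau$; they are real. The map $l_a:X_{a,\tau}\to Q$ is proper, is a submersion on $\|x\|=1$, and has critical set $\Lambda$.

Near $x\in\Lambda$, the map $\xi\mapsto e^\xi xe^{-\xi}$ gives coordinates $\xi_{ij}$ on $X_\tau$, indexed by the $i<j$ with $x_i\ne x_j$. In these coordinates,
$$l_a=l_a(x)-\sum(a_i-a_j)(x_i-x_j)\,\xi_{ij}^2+O(\|\xi\|^3). \tag{3}$$
So all critical points are nondegenerate.

Suppose that the vertical segment from $l_a(x)$ up to $Q^+$ contains no critical value except its initial point. The Lefschetz thimble of $x$ over this segment defines a class $v_x\in M$, up to a nonzero scalar. This class is flat along any path of $a$'s on which the condition persists. Another critical point with the *same* critical value does no harm, since the initial part of the thimble lies in a small ball around $x$.

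For $a$ in the real chamber all critical values are real, so the condition always holds. When the critical values are distinct, the $v_x$ form a basis of $M$ by Picard–Lefschetz theory. Thus $\{v_x\}_{x\in\Lambda}$ is a flat basis over the whole real chamber in $\Omega$. We claim:

* **(a)** If $x_i=\tau z_c$, then $t_iv_x=(-1)^{e_c}v_x$.
* **(b)** If $x_i\ge x_{i+1}$, then $\sigma_iv_x\in\mathbb C^\times v_{s_ix}$.
* **(c)** The span of $v_x$ and $v_{s_ix}$ is stable under $\sigma_i$.

For (a), note that $t_i$ fixes $a$ and $x$ and changes the sign of exactly $N-n_c$ of the coordinates in (3). So it multiplies the orientation of the thimble by $(-1)^{N-n_c}$. It acts on $\mathcal L_x$ by $(-1)^{N-n_c+e_c}$. The product of the two signs is $(-1)^{e_c}$.

For (b) and (c), choose a generic real point $b$ on the $i$-th wall. For $x,\tilde x\in\Lambda$, the equality $l_b(x)=l_b(\tilde x)$ then forces $x-\tilde x$ to be a multiple of $E_{ii}-E_{i+1,i+1}$. So it forces $\tilde x\in\{x,s_ix\}$. Represent the half twist by
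$$a(\theta)=b+\epsilon e^{\sqrt{-1}\theta}(E_{ii}-E_{i+1,i+1}),\qquad0\le\theta\le\pi,$$
with $\epsilon$ small. Both $b$ and $\epsilon$ can be chosen independently of $\tau$. The critical values are
$$l_{a(\theta)}(x)=l_b(x)+\epsilon e^{\sqrt{-1}\theta}(x_i-x_{i+1}).$$

The values belonging to different sets $\{x,s_ix\}$ stay inside disjoint vertical strips. The relative homology of the preimage of each strip is flat along the path. At both ends its image is spanned by the thimbles of $x$ and $s_ix$.

If $x_i>x_{i+1}$, the value of $x$ moves in the upper half plane and that of $s_ix$ in the lower half plane. If $x_i=x_{i+1}$, there is only one value in the strip. In both cases the thimble of $x$ is flat along the path. Finally, $\dot s_i$ carries the thimble of $x$ for $a(\pi)$ to the thimble of $s_ix$ for $a(0)$. This proves (b) and (c).

**Step 4: the module.** By (a), $t_it_{i+1}$ acts by a scalar on the space in (c), which has dimension at most $2$. We apply Lemma 2.1 to this space.

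* If the scalar is $1$, then $\sigma_i$ is unipotent there, so $(\sigma_i-1)^2=0$ there. If moreover $x_i=x_{i+1}$, the space is a line and $\sigma_iv_x=v_x$.
* If the scalar is $-1$, then $\sigma_i^2$ is unipotent there. It commutes with $t_i$, which has two distinct eigenvalues on the space. So $\sigma_i^2=1$ there.

Put $k=|\alpha|$ and $l=|\beta|$. Let $M_0\subset M$ be the subspace on which $t_i=1$ for $i\le k$ and $t_i=-1$ for $i>k$. By the two cases above, $B_{k,l}$ acts on $M_0$ through $H_k\otimes H_l$. By (a), the weights of $\{\pm1\}^N$ on $M$ form a single orbit, so $M=V(M_0)$.

Let $x^0\in\Lambda$ have weakly decreasing entries. The space $M_0$ has basis $\{v_x: x\in(\mathfrak S_k\times\mathfrak S_l)x^0\}$. Each such $x$ is reached from $x^0$ by successively exchanging adjacent entries $x_i>x_{i+1}$ with $i\ne k$. By (b), $v_{x^0}$ therefore generates $M_0$.

The vector $v_{x^0}$ is fixed by the generators of $H_\alpha\otimes H_\beta$. So $M^\alpha\otimes M^\beta$ surjects onto $M_0$. The dimensions agree, so this surjection is an isomorphism. ∎

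## 4. Proof of Theorem A

Let $\mathcal X$ be the variety of pairs $(x,U)$, where $x\in\mathfrak p$ and $U$ is an $x$-stable isotropic subspace of dimension $m$. Let $\pi:\mathcal X\to\mathfrak p$ be the projection, which is proper. Taking the operators induced on $U$ and $U^\perp/U$ gives a smooth map of stacks
$$q:\mathcal X/K\to\mathfrak{gl}_m/GL_m\times\mathfrak p_{N-2m}/O(N-2m).$$
Put $\operatorname{Ind}=\pi_*q^*$. In this section we ignore shifts.

We use two standard facts.

* $\operatorname{Ind}$ commutes with Fourier transform [He], [CVX3, §2.4]. This is functoriality of $\mathfrak F$ for linear maps of complex vector bundles, so it also holds for the disconnected group $K$.
* On $\mathfrak{gl}_m$, the IC sheaf $\mathrm{IC}_{\nu'}$ of the nilpotent orbit of type $\nu'$ has Fourier transform $\mathrm{IC}(\mathfrak{gl}_m,S^\nu)$ [HK, Br].

**Lemma 4.1.** *Let $\mathbf t=(\alpha,\beta,\nu)\in\mathcal T_N$, and let $\lambda$ be as in (1). The complex $I_{\mathbf t}=\operatorname{Ind}(\mathrm{IC}_{\nu'}\boxtimes P_{\alpha,\beta})$ is supported on orbits of type $\le\lambda$. Its restriction to $\mathcal O_\lambda$ is $\mathcal E_{\alpha,\beta}$.*

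*Proof.* Put $\mu=\alpha'+\beta'$. For a nilpotent operator, the sum of the sizes of the $j$ largest Jordan blocks is the largest dimension of an invariant subspace generated by $j$ vectors. This number is subadditive in short exact sequences.

Apply this to the flag $U\subset U^\perp\subset\mathbb C^N$, noting that $\mathbb C^N/U^\perp$ is dual to $U$. If $x$ has type $\le\nu'$ on $U$ and type $\le\mu$ on $U^\perp/U$, then it has type $\le\mu+2\nu'=\lambda$. Equality forces the two types to be exactly $\nu'$ and $\mu$.

For $x\in\mathcal O_\lambda$, one subspace with these exact types is
$$U=\bigoplus_i\ker\big(x^{\nu'_i}|_{V_i}\big).$$
It is the only one. Indeed, given any such $U$, refine $U\subset U^\perp$ by the kernels of the powers of $x$ on the three subquotients. This gives a flag with $xF_i\subset F_{i-1}$, whose steps have as dimensions the parts of $\lambda'$ in a fixed order. Such a flag is unique, because the moment map of the cotangent bundle of a partial flag variety of $GL_N$ is bijective over the dense orbit in its image [Hes].

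So $I_{\mathbf t}|_{\mathcal O_\lambda}$ has rank one. By Proposition 3.1, $Z_K(x)$ acts on it through its action on $U^\perp/U$, by the character (1) with $N-2m$ in place of $N$. This replacement does not change the parity of the exponents.

Finally, $g_i$ acts on $U^\perp/U$ by $-1$ on the $i$-th Jordan block, of size $\mu_i$, and by $1$ elsewhere. So for each part $j$ of $\mu'$, the character $\varepsilon_j$ pulls back to $\varepsilon_j$. ∎

*Proof of Theorem A.* We have
$$\mathfrak FI_{\mathbf t}=\operatorname{Ind}\big(\mathrm{IC}(\mathfrak{gl}_m,S^\nu)\boxtimes\mathfrak FP_{\alpha,\beta}\big).$$
The set $Y_m$ is open in $\pi(\mathcal X)$, and $\pi$ is a homeomorphism over it. By Proposition 3.1, the restriction of $\mathfrak FI_{\mathbf t}$ to $Y_m$ is the local system $S^\nu\boxtimes V(M^\alpha\otimes M^\beta)$. This has $S^\nu\boxtimes V_{\alpha,\beta}$ as a composition factor.

Hence $A_{\mathbf t}=\mathfrak F^{-1}C(\mathbf t)$ is a composition factor of the perverse cohomology of $I_{\mathbf t}$. By Lemma 4.1,
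$$A_{\mathbf t}=\mathrm{IC}(\mathcal O_{\mu(\mathbf t)},\mathcal G_{\mathbf t})$$
for some partition $\mu(\mathbf t)\le\lambda(\mathbf t)$ and some irreducible local system $\mathcal G_{\mathbf t}$.

The $A_{\mathbf t}$ are pairwise non-isomorphic. By the bijection (1), there are exactly $|\mathcal T_N|$ pairs $(\mathcal O,\mathcal E)$. So $\mathbf t\mapsto(\mathcal O_{\mu(\mathbf t)},\mathcal G_{\mathbf t})$ is also a bijection onto the set of pairs. Therefore
$$\sum_{\mathbf t}\dim\mathcal O_{\mu(\mathbf t)}=\sum_{(\mathcal O,\mathcal E)}\dim\mathcal O=\sum_{\mathbf t}\dim\mathcal O_{\lambda(\mathbf t)}.$$
The dimension $\dim\mathcal O_\lambda=\frac12\big(N^2-\sum_c(\lambda'_c)^2\big)$ is strictly increasing in the dominance order. Hence $\mu(\mathbf t)=\lambda(\mathbf t)$ for every $\mathbf t$.

The orbit $\mathcal O_{\lambda(\mathbf t)}$ is open in the support of $I_{\mathbf t}$. So Lemma 4.1 gives $\mathcal G_{\mathbf t}=\mathcal E_{\alpha,\beta}$. ∎

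## 5. Proof of Theorem B

Let $\mathfrak c_N$ be the space of monic polynomials of degree $N$ in a variable $T$. It has a Whitney stratification by the sets $\mathfrak c(\mu)$ of polynomials with root multiplicities $\mu$.

For a complex $F$ constructible with respect to this stratification, let $c_\mu(F)$ be the multiplicity of the conormal variety of $\mathfrak c(\mu)$ in $\mathrm{CC}(F)$. Let $\chi_\mu(F)$ be its stalk Euler characteristic on $\mathfrak c(\mu)$. Put
$$\operatorname{ch}F=\sum_\mu c_\mu(F)\,\mathsf m_\mu,\qquad\chi(F)=\sum_\mu\chi_\mu(F)\,\mathsf m_\mu .$$
Let $F*G$ be the direct image of $F\boxtimes G$ under multiplication of polynomials. This map is finite, and summing over its fibres gives $\chi(F*G)=\chi(F)\chi(G)$.

The characteristic polynomial map $\mathfrak p^{reg}\to\mathfrak c_N$ is smooth, and its fibres are $K$-orbits. Let $\kappa$ be a Kostant–Rallis section of it [KR]. For an equivariant perverse sheaf $C$ on $\mathfrak p$ put
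$$\overline C=\kappa^*C[N-\dim\mathfrak p].$$
The action map $K\times\mathfrak c_N\to\mathfrak p^{reg}$ is smooth. So $\overline C$ is perverse, and $C\mapsto\overline C$ commutes with intermediate extension.

We use two results of [GVX], applied to $(GL(N),O(N))$.

* **(G1)** [GVX, §2.4] The splitting of $\widetilde B_N\to B_N$ defined by $\kappa$ sends the $i$-th generator to $\sigma_i$ or to $\sigma_it_it_{i+1}$.
* **(G2)** [GVX, Theorem 3.6] Take the nearby cycle sheaf of a rank one equivariant local system on a *regular* semisimple orbit. Its Fourier transform is the intermediate extension of its restriction to $\mathfrak p^{rs}$.

All the splittings in (G1) are conjugate under $\{\pm1\}^N$. So $\kappa^*V(D)=\operatorname{Ind}_{B_{k,l}}^{B_N}D$. Since finite direct images preserve intermediate extensions,
$$\overline{C(\alpha,\beta,\emptyset)}=\mathrm{IC}(\mathfrak c_{|\alpha|},D^\alpha)*\mathrm{IC}(\mathfrak c_{|\beta|},D^\beta). \tag{4}$$

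**Lemma 5.1.** *For $A\in\mathrm{Perv}_K(\mathcal N)$ we have $\operatorname{ch}A=\operatorname{ch}\overline{\mathfrak FA}$.*

*Proof.* Let $\check{\mathcal O}_\mu\subset\mathfrak p^{reg}$ be the preimage of $\mathfrak c(\mu)$. Its conormal space at $y$ consists of the elements of the commutant $\mathbb C[y]$ that are orthogonal to the idempotents of $\mathbb C[y]$. These are the nilpotent elements of $\mathbb C[y]$, and a generic one has Jordan type $\mu$.

So, after exchanging the two factors, a dense open subset of $T^*_{\check{\mathcal O}_\mu}\mathfrak p$ lies in $T^*_{\mathcal O_\mu}\mathfrak p$. Both are $K$-stable and Lagrangian, and $K$ permutes the components of the latter transitively. Hence their closures agree. The lemma follows because $\mathfrak F$ preserves characteristic cycles. ∎

Let $\iota$ be the automorphism of the ring of symmetric functions that sends each power sum $\mathsf p_k$ to $-\mathsf p_k$. It commutes with $\phi\mapsto\phi^{[2]}$, and $\iota(\mathsf s_\nu)=(-1)^{|\nu|}\mathsf s_{\nu'}$.

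**Lemma 5.2.** *We have $\operatorname{ch}F=\iota(\chi(F))$.*

*Proof.* The characteristic cycle depends linearly on the stalk Euler characteristic function [KS, §9.7]. For $\gamma=(\gamma_1,\dots,\gamma_r)\vdash N$, let $F_\gamma$ be the direct image of $\mathbb C[r]$ under the finite map
$$\mathbb C^r\to\mathfrak c_N,\qquad(a_i)\mapsto\prod_i(T-a_i)^{\gamma_i}.$$
The number of preimages of a point of $\mathfrak c(\mu)$ is the coefficient of $\mathsf m_\mu$ in $\mathsf p_\gamma$. So $\chi(F_\gamma)=(-1)^r\mathsf p_\gamma$. These functions span over $\mathbb Q$, so it suffices to prove that $\operatorname{ch}F_\gamma=\mathsf p_\gamma$.

Near a point of $\mathfrak c(\mu)$, the space $\mathfrak c_N$ is locally $\prod_i\mathfrak c_{\mu_i}$, and $\mathfrak c(\mu)$ is the product of the deepest strata. There $F_\gamma$ is a direct sum, over the preimages of the point, of exterior products of sheaves of the same kind. It therefore suffices to prove $c_{(N)}(F_\gamma)=1$. We may assume $N\ge2$.

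If $\mu$ has $s$ parts, the tangent space to $\mathfrak c(\mu)$ at $\prod(T-w_i)^{\mu_i}$ is $\prod(T-w_i)^{\mu_i-1}\cdot\mathbb C[T]_{<s}$. As the point tends to $T^N$, this space tends to $T^{N-s}\,\mathbb C[T]_{<s}$. The limit contains $T^{N-2}$ whenever $s\ge2$. So the coefficient of $T^{N-2}$ is a generic conormal covector to $\mathfrak c((N))$ at $T^N$.

Take the normal slice on which the coefficient of $T^{N-1}$ vanishes. Our covector pulls back to the form $-\frac12\sum\gamma_ia_i^2$ on the hyperplane $\sum\gamma_ia_i=0$. This form is nondegenerate, being definite on real points. So the Morse group has dimension one. ∎

**Lemma 5.3.** *For every finite-dimensional $H_n$-module $D$ we have $\operatorname{ch}\mathrm{IC}(\mathfrak c_n,D)=\ell(D)$.*

*Proof.* Fix $\mu\vdash n$. For an $H_\mu$-module $E$, let $G(E)$ be the Morse group of $\mathrm{IC}(\prod_i\mathfrak c_{\mu_i},E)$ at a fixed generic conormal covector to the deepest stratum. By the local product structure,
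$$c_\mu(\mathrm{IC}(\mathfrak c_n,D))=\dim G(D|_{H_\mu}).$$
Intermediate extension preserves injections and surjections, and the Morse group functor is exact. So the linear functor $G$ preserves images of morphisms.

We claim that $\dim G(H_\mu)=1$. By the Künneth formula it suffices to treat $\mu=(n)$. Put $P=P_{(1^n),\emptyset}$. By Proposition 3.1, (G1) and (G2),
$$\overline{\mathfrak FP}=\mathrm{IC}(\mathfrak c_n,H_n).$$
The sheaf $P$ has rank one on the open orbit $\mathcal O_{(n)}$, so $c_{(n)}(P)=1$. Lemma 5.1 now proves the claim.

The algebra $H_\mu$ is symmetric, hence self-injective. So any $E$ is the image of a map $\varphi:H_\mu^{\,a}\to H_\mu^{\,b}$, given by right multiplication by a matrix $\Phi$ over $H_\mu$.

Right multiplications act on the line $G(H_\mu)$ through a character of $H_\mu$. The only character is $\mathbf 1:\sigma_i\mapsto1$. Hence
$$\dim G(E)=\operatorname{rank}G(\varphi)=\operatorname{rank}\mathbf 1(\Phi).$$
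On the other hand, $\mathbf y_\mu h=\mathbf 1(h)\mathbf y_\mu$ for all $h\in H_\mu$. So $\mathbf y_\mu E=\varphi(\mathbf y_\mu H_\mu^{\,a})$ also has dimension $\operatorname{rank}\mathbf 1(\Phi)$. ∎

*Proof of Theorem B.* Let $y$ be regular with characteristic polynomial $f$. Its stable isotropic subspaces of dimension $m$ are the spaces $U=\ker g(y)$ with $\deg g=m$ and $g^2\mid f$. The operators induced on $U$ and $U^\perp/U$ are again regular.

So $\pi$ is finite over $\mathfrak p^{reg}$, and it is bijective over the dense open subset $Y_m$ of its image. Since $q$ is smooth, $C(\alpha,\beta,\nu)$ agrees on $\mathfrak p^{reg}$, up to shift, with
$$\operatorname{Ind}\big(\mathrm{IC}(\mathfrak{gl}_m,S^\nu)\boxtimes C(\alpha,\beta,\emptyset)\big).$$
Taking stalks gives
$$\overline{C(\alpha,\beta,\nu)}_f\cong\bigoplus_{f=g^2h}\mathrm{IC}(\mathfrak c_m,S^\nu)_g\otimes\overline{C(\alpha,\beta,\emptyset)}_h. \tag{5}$$
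There is no shift in (5), because both sides lie in degree $m-N$ at a generic point of the support.

The stalk of $\mathrm{IC}(\mathfrak c_m,S^\nu)$ on $\mathfrak c(\mu)$ is $(S^\nu)^{\mathfrak S_\mu}[m]$. So $\chi(\mathrm{IC}(\mathfrak c_m,S^\nu))=(-1)^m\mathsf s_\nu$. By (4) and (5),
$$\chi\big(\overline{C(\alpha,\beta,\nu)}\big)=(-1)^m\,\mathsf s_\nu^{[2]}\;\chi(\mathrm{IC}(\mathfrak c_{|\alpha|},D^\alpha))\;\chi(\mathrm{IC}(\mathfrak c_{|\beta|},D^\beta)).$$
Apply $\iota$, and use Lemmas 5.1–5.3 and Theorem A. ∎

Taking $\beta=\nu=\emptyset$ in Theorem B shows in particular that
$$\ell(D^\alpha)=\mathsf m_{\alpha'}+\text{terms lower in the dominance order}. \tag{6}$$

## 6. The pair $(SL(N),SO(N))$

On $\mathcal O_\lambda$ we have $\det=\bigotimes_{j\in\alpha}\varepsilon_j\otimes\bigotimes_{j\in\beta}\varepsilon_j$. So twisting by $\det$ exchanges $\alpha$ and $\beta$ in (1). If $\alpha\ne\beta$, the sheaves in Theorem A therefore remain simple for $SO(N)$, and they depend only on $\nu$ and the unordered pair $\{\alpha,\beta\}$.

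The case $\alpha=\beta$ occurs exactly when all parts of $\lambda$ are even. Both sheaves then split in two. We label the halves as follows.

**Orbits.** In each even dimension, call one of the two families of Lagrangian subspaces *positive*. Let $\mathcal O_\lambda^+$ consist of the $x\in\mathcal O_\lambda$ for which the Lagrangian
$$\bigoplus_ix^{\lambda_i/2}V_i=\sum_c(\ker x^c\cap\operatorname{im}x^c)$$
is positive, and let $\mathcal O_\lambda^-$ be the rest. These are the two $SO(N)$-orbits.

In the same way, a regular $y$ with characteristic polynomial $g^2$ has a unique stable Lagrangian $\ker g(y)$, whose family determines the $SO(N)$-orbit of $y$. Choose $\kappa$ with $\kappa(T^N)\in\mathcal O^+_{(N)}$. By continuity, the stable Lagrangian of every $\kappa(g^2)$ is positive.

**Character sheaves.** Suppose first that $\alpha\ne\emptyset$, and put $F=\mathrm{IC}(\mathfrak c_{|\alpha|},D^\alpha)$. The complex $F*F$ has the involution that exchanges the two factors, with the Koszul sign rule.

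By (4), this gives an involution of $V_{\alpha,\alpha}$. It commutes with the braid group, embedded by $\kappa$, and anticommutes with every $t_i$. So its eigenspaces $V^\pm_{\alpha,\alpha}$ are $SO(2|\alpha|)$-equivariant local systems. Put
$$C^\pm(\alpha,\nu)=\mathrm{IC}(Y_m,\,S^\nu\boxtimes V^\pm_{\alpha,\alpha}).$$
Here a Lagrangian of $U^\perp/U$ counts as positive if its preimage in $\mathbb C^N$ is positive.

If $\alpha=\emptyset$, let $C^+(\emptyset,\nu)$ be the summand of $C(\emptyset,\emptyset,\nu)$ coming from the component of $Y_m$ on which $U$ is positive. Let $C^-(\emptyset,\nu)$ be the other summand.

**Theorem C.** *The Springer correspondence for $(SL(N),SO(N))$ is given by*
$$\mathfrak F\,\mathrm{IC}(\mathcal O_{\alpha'+\beta'+2\nu'},\mathcal E_{\alpha,\beta})\cong C(\alpha,\beta,\nu)\qquad(\alpha\ne\beta),$$
$$\mathfrak F\,\mathrm{IC}(\mathcal O^\pm_{2\alpha'+2\nu'},\mathcal E_{\alpha,\alpha})\cong C^\pm(\alpha,\nu).$$

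*Proof.* Only the second line needs proof. Put $\lambda=2\alpha'+2\nu'$ and $C^\pm=C^\pm(\alpha,\nu)$. By Theorem A, $\mathfrak F^{-1}C^+$ is one of the two simple sheaves $\mathrm{IC}(\mathcal O^\pm_\lambda,\mathcal E_{\alpha,\alpha})$, and $\mathfrak F^{-1}C^-$ is the other.

By the proof of Lemma 5.1 and our choice of $\kappa$, the number $c_\lambda(\overline{C^+})$ is the multiplicity of the conormal variety of $\mathcal O_\lambda^+$ in $\mathrm{CC}(\mathfrak F^{-1}C^+)$. So it suffices to show that $c_\lambda(\overline{C^+})\ne0$.

The supertrace of the involution on $(F*F)_f$ is the Euler characteristic of $F_g$ if $f=g^2$, and is $0$ if $f$ is not a square. Thus the invariant summand of $F*F$ has $\chi=\frac12\big(\chi(F)^2+\chi(F)^{[2]}\big)$.

Formula (5) also holds for $C^+$. Indeed, when $f$ is a square, the stable Lagrangian of $\kappa(f)$ contains $U$ and induces a positive stable Lagrangian in $U^\perp/U$. Lemmas 5.2 and 5.3 now give
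$$\operatorname{ch}\overline{C^+}=\tfrac12\big(\ell(D^\alpha)^2+\ell(D^\alpha)^{[2]}\big)\,\mathsf s_{\nu'}^{[2]} .$$
This also holds for $\alpha=\emptyset$, where $\overline{C^-}=0$ and $\ell(D^\emptyset)=1$. By (6), the coefficient of $\mathsf m_\lambda$ is $1$. ∎

## 7. Examples and an application

**Square-zero orbits.** Let $N$ be odd and $\lambda=2^i1^{N-2i}$ with $i\ge1$. Then $\lambda'=(N-i,i)$, and $\varepsilon_{N-i}=\varepsilon_i$ for $SO(N)$. There are two cases.

* The pair $\alpha=(N-i)$, $\beta=(i)$ gives the trivial local system. Its transform has finite monodromy and rank $\binom Ni$. This is [CVX, Theorem 2.2].
* The pair $\alpha=(N-i,i)$, $\beta=\emptyset$ gives the nontrivial local system. Its transform has monodromy $D^{(N-i,i)}$. This is the representation described through hyperelliptic curves in [CVX, Theorem 2.3].

**An orbit with $x^2\neq0$.** For $N=6$ and $\lambda=(3,2,1)$, the eight $O(6)$-equivariant irreducible local systems correspond to the eight ways of dividing $\{3,2,1\}$ between $\alpha$ and $\beta$. For example, $\varepsilon_1\varepsilon_3$ corresponds to $\alpha=(3,2,1)$, $\beta=\emptyset$. The trivial local system corresponds to $\alpha=(2)$, $\beta=(3,1)$.

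**Hessenberg varieties.** The computation of the cohomology of Fano varieties in [CVX, §6] rests on knowing the Fourier transforms of the summands of a direct image on $\mathcal N$. Theorem A supplies this input for every such family.

Let $R\subset K$ be a parabolic subgroup and $\Sigma\subset\mathcal N$ an $R$-stable linear subspace. Apply the decomposition theorem to the direct image of the constant perverse sheaf under $K\times^R\Sigma\to\mathcal N$. For strict $\alpha,\beta$ with $|\alpha|+|\beta|=N$, let $W^\bullet_{\alpha,\beta}$ be the graded multiplicity space of $\mathrm{IC}(\mathcal O_{\alpha'+\beta'},\mathcal E_{\alpha,\beta})$ in it.

The Fourier transform of this direct image is the corresponding direct image for $\Sigma^\perp$. Take its stalk at $a\in\mathfrak p^{rs}$ and put $e=\dim K/R-\dim\Sigma$. This gives an isomorphism of $\widetilde B_N$-modules
$$H^{i+e}\big(\{gR\in K/R: a\in g\Sigma^\perp\},\mathbb C\big)\cong\bigoplus_{\alpha,\beta}V_{\alpha,\beta}\otimes W^i_{\alpha,\beta}.$$

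## References

* **[Br]** J.-L. Brylinski, *Transformations canoniques, dualité projective, théorie de Lefschetz, transformations de Fourier et sommes trigonométriques*, Astérisque 140–141 (1986).
* **[CVX]** T.-H. Chen, K. Vilonen, T. Xue, *Springer correspondence, hyperelliptic curves, and cohomology of Fano varieties*, arXiv:1510.05986.
* **[CVX1]** T.-H. Chen, K. Vilonen, T. Xue, *Hessenberg varieties, intersections of quadrics, and the Springer correspondence*, Trans. Amer. Math. Soc. 373 (2020), 2427–2461.
* **[CVX2]** T.-H. Chen, K. Vilonen, T. Xue, *On the cohomology of Fano varieties and the Springer correspondence*, Adv. Math. 318 (2017), 515–533.
* **[CVX3]** T.-H. Chen, K. Vilonen, T. Xue, *Springer correspondence for the split symmetric pair in type A*, Compos. Math. 154 (2018), 2403–2425.
* **[DJ]** R. Dipper, G. James, *Representations of Hecke algebras of general linear groups*, Proc. London Math. Soc. 52 (1986), 20–52.
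* **[GS]** I. Gordon, J. T. Stafford, *Rational Cherednik algebras and Hilbert schemes II: representations and sheaves*, arXiv:math/0410293.
* **[Gr1]** M. Grinberg, *A generalization of Springer theory using nearby cycles*, Represent. Theory 2 (1998), 410–431.
* **[Gr2]** M. Grinberg, *On the specialization to the asymptotic cone*, arXiv:math/9805031.
* **[GVX]** M. Grinberg, K. Vilonen, T. Xue, *Nearby cycle sheaves for symmetric pairs*, Amer. J. Math. 145 (2023); arXiv:1805.02794.
* **[He]** A. Henderson, *Fourier transform, parabolic induction, and nilpotent orbits*, Transform. Groups 6 (2001), 353–370.
* **[Hes]** W. Hesselink, *Polarizations in the classical groups*, Math. Z. 160 (1978), 217–234.
* **[HK]** R. Hotta, M. Kashiwara, *The invariant holonomic system on a semisimple Lie algebra*, Invent. Math. 75 (1984), 327–358.
* **[KR]** B. Kostant, S. Rallis, *Orbits and representations associated with symmetric spaces*, Amer. J. Math. 93 (1971), 753–809.
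* **[KS]** M. Kashiwara, P. Schapira, *Sheaves on Manifolds*, Springer, 1990.
* **[LTVX]** W. Liu, C.-C. Tsai, K. Vilonen, T. Xue, *Cuspidal character sheaves on graded Lie algebras*, arXiv:2409.04030.
* **[LVX]** W. Liu, K. Vilonen, T. Xue, *Cuspidal character sheaves on graded Lie algebras II*, arXiv:2512.20472.
* **[McG]** K. McGerty, *Microlocal KZ functors and rational Cherednik algebras*, arXiv:1006.1599.
* **[VX1]** K. Vilonen, T. Xue, *Character sheaves for classical symmetric pairs*, Represent. Theory 26 (2022), 1097–1144.
* **[VX2]** K. Vilonen, T. Xue, *Character sheaves for symmetric pairs: special linear groups*, arXiv:2110.13451.
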